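\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\CC}{\mathbb C}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\newcommand{\cC}{\mathcal C}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\tr}[1]{\langle #1\rangle}
\newcommand{\Eq}[2]{\ensuremath{(\mathrm{E}_{#1,\,#2})}}
\newcommand{\Sq}[2]{\ensuremath{(\mathrm{S}_{#1,\,#2})}}
\DeclareMathOperator{\val}{val}

\title[Counting hidden symmetries]{Skew staircase shapes have the most hidden symmetries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that at most $(n+1)/2$ connected skew shapes with $n$ diagonals can have the same skew Schur function. Equality holds only when $n=2^m-1$, and then for exactly one skew Schur function, whose shapes are obtained by iterating Stembridge's symmetry of \emph{skew staircases}. We also prove a converse to Stembridge's symmetry: if more than $n/3+1$ shapes share a skew Schur function, then one of them is a skew staircase. The proofs rest on a cubic identity satisfied by any two equal Toeplitz minors. They show that shapes with the same skew Schur function are distinguished by binary choices indexed by a chain of divisors, in agreement with a conjecture of McNamara and van Willigenburg (2009).
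\end{abstract}

\maketitle

\section{Introduction}

Two different skew shapes can have the same skew Schur function. The shapes then have the same number of tableaux of every weight and the same Littlewood--Richardson coefficients, although they need not look alike. Rotation by $180^\circ$ always gives such a coincidence. All others are \emph{hidden symmetries}, in the language of Hamaker, Morales, Pak, Serrano and Williams~\cite{HMPSW}.

Hidden symmetries are much easier to construct than to rule out. A construction needs one identity or one bijection, while a proof that there are no others has to deal with every shape at once. In this paper we determine how many hidden symmetries a shape can have, and which shapes have the most.

\subsection*{The results}
Let $\delta_k=(k-1,\ldots,2,1)$ be the staircase, and call a shape $\delta_k/\mu$ a \emph{skew staircase}. Our starting point is the following identity, which is proved bijectively in~\cite{HMPSW}.

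\begin{theorem}[Stembridge, see {\cite[Cor.~7.32]{RSW}}]\label{t:stem}
For all $\mu\subseteq\delta_k$, we have $s_{\delta_k/\mu}=s_{\delta_k/\mu'}$.
\end{theorem}

Write $D\sim E$ if $s_D=s_E$. The study of this relation reduces to connected shapes \cite[\S6]{RSW}, so \emph{all shapes below are connected}. A \emph{class} is an equivalence class of $\sim$. All shapes in a class occupy the same number $n$ of diagonals, and $n+1$ is the number of rows plus the number of columns.

Stembridge's symmetry can be iterated. In \S\ref{ss:equality} we define sets $\cS_m$ of $2^{m-1}$ equivalent shapes with $2^m-1$ diagonals. For example, $\cS_3$ consists of $\delta_5/(2)$, $\delta_5/(1,1)$ and their rotations. The set $\cS_4$ consists of the shapes $\delta_9/\mu$ and their rotations, where
\[
\mu\,\in\,\bigl\{(6,4,4,1,1),\ (5,3,3,3,1,1),\ (6,3,3,2,2),\ (5,5,3,1,1,1)\bigr\}.
\]
Our main result is that nothing does better, and nothing else does as well.

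\begin{theorem}[Main theorem]\label{t:main}
A class of shapes with $n$ diagonals has at most $(n+1)/2$ elements. Equality holds if and only if $n=2^m-1$ and the class is $\cS_m$.
\end{theorem}

Staircases are forced well before the maximum is reached.

\begin{theorem}[Converse to Stembridge's symmetry]\label{t:converse}
If a class of shapes with $n$ diagonals has more than $n/3+1$ elements, then it contains a skew staircase.
\end{theorem}

For Littlewood--Richardson coefficients we obtain the following extension of the symmetry $c^{\delta_k}_{\mu\nu}=c^{\delta_k}_{\mu'\nu}$.

\begin{corollary}\label{c:LR}
Let $k\ge 3$. At most $(k-1)/2$ partitions $\mu\subseteq\delta_{k-2}$ give the same function $\nu\mapsto c^{\delta_k}_{\mu\nu}$. The bound is attained if and only if $k-1$ is a power of~$2$.
\end{corollary}

Classifying the equalities $s_D=s_E$ is a major open problem, see e.g.~\cite{CP}. Billera, Thomas and van Willigenburg~\cite{BTW} solved it for ribbons. Reiner, Shaw and van Willigenburg~\cite{RSW} gave general constructions, and necessary conditions in terms of row overlaps. McNamara and van Willigenburg \cite[Conj.~5.7]{MW} conjectured that every equality comes from factoring a shape and rotating some of the factors. The sufficiency of their condition was proved by Olson-Harris~\cite{OH}. Necessity is known for special families, such as shapes with a single $2\times m$ block~\cite{JL}; see also~\cite{Gut} for the multiplicity free case. We know of no published bound on the size of a general class.

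We do not prove the McNamara--van Willigenburg conjecture (see \S\ref{ss:conj}). We do prove, for all shapes, the hierarchy of binary choices that it predicts.

\begin{theorem}\label{t:chain}
Let $\cX$ be a class of shapes with $n$ diagonals. One can assign a positive integer $p(D,E)$, the \emph{pitch}, to each pair of distinct shapes in $\cX$, so that the sets $\cP(D)=\{p(D,E): E\in\cX,\ E\neq D\}$ have the following properties.
\begin{enumerate}
\item Each $\cP(D)$ is totally ordered by divisibility.
\item We have $\sum_{D\in\cX}2^{-|\cP(D)|}\le 1$.
\item If $p_1<\dots<p_\kappa$ belong to $\cP(D)$ and $\kappa\ge1$, then $n\ge p_1\,(2^{\kappa+1}-1)$.
\end{enumerate}
\end{theorem}

\subsection*{Geometric interpretation}
By the Jacobi--Trudi identity, $s_D$ is a minor of the Toeplitz matrix of the series $g=1+h_1t+h_2t^2+\cdots$. The hypersurface $s_D=0$ is parametrized by ratios of two polynomials whose supports are prescribed by $D$. Equivalent shapes give different parametrizations of one hypersurface.

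Differentiating the parametrization given by $D$ produces a skew-adjoint operator $d_D$ on a tangent space. This operator determines $D$, while a certain cubic form built from it depends only on~$s_D$. The leading terms of the resulting identity can be analyzed by a Euclidean algorithm, and this is the source of the chain of divisors.

\subsection*{Paper structure}
In Section~\ref{s:cubic} we construct the operators $d_D$ and prove the cubic identity. Section~\ref{s:period} is the technical core, where we derive periodicity from this identity. Only Proposition~\ref{p:period} and equation~\eqref{e:E} from that section are used later. The theorems above are proved in Section~\ref{s:main}, and Section~\ref{s:final} contains final remarks.

\section{Toeplitz minors and a cubic identity}\label{s:cubic}

\subsection{Basic notation}
Intervals are intervals of integers. Let $R=\CC[t]/(t^{n+1})$, with maximal ideal $\mathfrak m$. For $z\in R$, let $\val z$ be the lowest exponent in $z$, with $\val 0=\infty$. Orthogonal complements in $R$ are taken for the form $[t^n]zz'$. Dots in an expansion stand for higher powers of $t$. A sequence $(F_i)_{i\in\ZZ}$ is \emph{odd about $c$} if $F_{c-i}=-F_i$ for all~$i$.

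\subsection{Shapes as pairs of subspaces}
Let $D=\lambda/\mu$ have $r$ rows and $n$ diagonals, normalized so that $\mu_r=0$. Put
\[
M(D)=\{\mu_i+r-i:1\le i\le r\},\qquad L(D)=[0,n]\setminus\{\lambda_i+r-i:1\le i\le r\}.
\]
Connectedness means that $\lambda_{i+1}>\mu_i$ for $i<r$. Hence connected shapes with $n$ diagonals correspond to pairs $M,L\subseteq[0,n]$ with $|M|+|L|=n+1$ and
\begin{equation}\label{e:conn}
|M\cap[0,x]|+|L\cap[0,x]|\,\ge\, x+2\qquad(0\le x<n).
\end{equation}
In particular $0\in M\cap L$ and $n\notin M\cup L$. The shape is a skew staircase if and only if $n$ is odd and $L=\{0,2,\ldots,n-1\}$.

Let $V_D\subset R$ be spanned by the $t^x$ with $x\in M(D)$, and let $W_D\subset R$ be spanned by the $t^x$ with $x\in L(D)$. The rotated shape $D^*$ satisfies $D^*\sim D$ and
\begin{equation}\label{e:dual}
V_{D^*}=W_D^\perp,\qquad W_{D^*}=V_D^\perp .
\end{equation}

We view $s_D$ as a polynomial function of $g=1+h_1t+\dots+h_nt^n\in R$. By the Jacobi--Trudi identity \cite[\S7.16]{EC2}, it equals, up to sign, the determinant of the map
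\[
V_D\to R/W_D,\qquad z\mapsto gz .
\]
The variable $h_n$ occurs only in the entry sending $1$ to $t^n$. Its cofactor is, up to sign, the skew Schur function of $(\lambda_2-1,\ldots,\lambda_r-1)/(\mu_1,\ldots,\mu_{r-1})$. This is nonzero because $D$ is connected. Thus $s_D$ determines $n$.

\subsection{The cubic identity}\label{ss:cubic}
Fix a class $\cX$ with skew Schur function $s$, and assume that $n\ge2$. The hypersurface
\[
\Theta=\{g\in 1+\mathfrak m\ :\ s(g)=0,\ \ \partial s/\partial h_n\,(g)\neq0\}
\]
is a graph over an open subset of $\CC^{n-1}$, so it is smooth and irreducible. For $g\in\Theta$ and $D\in\cX$ there is a unique $\psi_D$ with
\[
\psi_D\in V_D,\qquad g\psi_D\in W_D,\qquad \psi_D(0)=1,
\]
and it is a regular function of $g$. Fix a \emph{generic} point $g\in\Theta$, meaning one where the dimensions of all the spaces $V_D\cap(\psi_D/\psi_E)V_E$ with $D,E\in\cX$ are as small as possible.

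Identify a tangent vector $\dot g$ to $\Theta$ at $g$ with $\xi=\dot g/g$. The tangent space becomes a hyperplane $T\subset\mathfrak m$. Define $\pi_D\,\xi=-\dot\psi_D/\psi_D$, where the dot is the derivative in the direction $\xi$.

\begin{lemma}\label{l:proj}
The product $\omega=g\,\psi_D\psi_{D^*}$ does not depend on $D\in\cX$. Put $\tr{z}=[t^n]\,\omega z$. Then $T=\{\xi\in\mathfrak m:\tr\xi=0\}$, and $\pi_D$ is the projection of $T$ onto $\mathfrak m\cap\psi_D^{-1}V_D$ along $\mathfrak m\cap(g\psi_D)^{-1}W_D$. Its adjoint for the form $\tr{\xi\xi'}$ is $\pi_{D^*}$, and $\pi_D+\pi_{D^*}$ does not depend on~$D$.
\end{lemma}

\begin{proof}
For $\xi\in T$ we have $\dot\psi_D\in V_D$ and $g\xi\psi_D+g\dot\psi_D\in W_D$. By \eqref{e:dual} we have $\psi_{D^*}\in W_D^\perp$ and $g\psi_{D^*}\in V_D^\perp$. Pairing these gives $[t^n]\omega\xi=0$, and also $[t^n]\omega=0$. Since $\omega(0)=1$, the hyperplane $T$ determines $\omega$. This holds at every point of $\Theta$, and the logarithmic derivative of $\omega$ gives the last claim.

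The same two inclusions show that $\pi_D\xi$ and $\xi-\pi_D\xi$ lie in the two stated subspaces. These subspaces lie in $T$ by \eqref{e:dual}, and they meet trivially because $\psi_D$ is unique. Finally, by \eqref{e:dual} the image of $\pi_D$ is orthogonal to the kernel of $\pi_{D^*}$, and the kernel of $\pi_D$ is orthogonal to the image of~$\pi_{D^*}$.
\end{proof}

The valuations of the nonzero elements of $T$ are $1,\ldots,n-1$, and the form $\tr{\xi\xi'}$ is nondegenerate on $T$. Call an operator on $T$ \emph{skew} if it is skew-adjoint for this form. We extend all operators to $\CC\oplus T$ by sending $1$ to~$0$. The operator
\[
d_D=\pi_D-\pi_{D^*}
\]
is skew, and Lemma~\ref{l:proj} gives $d_D-d_E=2(\pi_D-\pi_E)$ and $d_D+d_E=2(\pi_D-\pi_{E^*})$.

\begin{proposition}[Cubic identity]\label{p:cubic}
Let $D,E\in\cX$, and put $a=d_D-d_E$ and $b=d_D+d_E$. Then
\begin{equation}\label{e:cubic}
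\tr{\,\xi\cdot a\xi\cdot b\xi\,}=0\qquad\text{for all }\xi\in\CC\oplus T.
\end{equation}
\end{proposition}

\begin{proof}
Let $g'\in\Theta$, and put $\gamma=g'/g$ and $\rho_F=\psi_F(g')/\psi_F(g)$ for $F\in\cX$. By \eqref{e:dual} we have $\tr{\rho_F}=\tr{\gamma\rho_F}=0$. Lemma~\ref{l:proj} gives $\rho_D\rho_{D^*}=\rho_E\rho_{E^*}$, so that
\[
X:=\rho_D+\rho_{D^*}-\rho_E-\rho_{E^*}=(\rho_D-\rho_E)(\rho_D-\rho_{E^*})/\rho_D .
\]
We have $\tr X=\tr{(\gamma-1)X}=0$. Let $g'$ tend to $g$ in the direction $\xi\in T$. The terms of order two in the first equation give $\tr{a\xi\cdot b\xi}=0$. The terms of order three in the second give $\tr{\xi\cdot a\xi\cdot b\xi}=0$.
\end{proof}

\subsection{Reach and pivots}
The \emph{reach} of an operator $b$ is the maximum of $\val\xi-\val b\xi$ over nonzero $\xi\in T$.

\begin{lemma}\label{l:distinct}
If $D\neq E$, then $d_D-d_E$ has reach at least $0$.
\end{lemma}

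\begin{proof}
Suppose that $\pi_D-\pi_E$ raises all valuations, and let $0<x\in M(D)$. The vector $\xi=t^x/\psi_D$ is fixed by $\pi_D$, so $\pi_E\xi\in\psi_E^{-1}V_E$ has valuation $x$. Thus $M(D)\subseteq M(E)$. In the same way $L(D)\subseteq L(E)$, and so $D=E$.
\end{proof}

For a skew operator $b$ and an integer $f$, let
\[
Z_f(b)=\{\val b\xi\ :\ \xi\in T,\ \ \val b\xi<\val\xi-f\}.
\]
The elements of $Z_{f-1}(b)\setminus Z_f(b)$ are the \emph{pivots of reach $f$}.

\begin{lemma}\label{l:pivots}
Let $b$ be skew and let $f\ge0$. There is a sequence $B^f$, odd about $n-f$, whose support is the set of pivots of reach $f$, with the following property. For every $x\in[0,n-1]$ with $n-x\notin Z_f(b)$, there is $\xi_x\in\CC\oplus T$ with
\[
\xi_x=t^x+\cdots,\qquad b\,\xi_x=B^f_{x-f}\,t^{x-f}+\cdots .
\]
If moreover $x-f\notin Z_f(b)$, then $[t^{x-f}]\,b\xi=B^f_{x-f}$ for every $\xi=t^x+\cdots$ with $\val b\xi\ge x-f$.
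\end{lemma}

\begin{proof}
Use the form to identify $b$ with an alternating tensor in $T\otimes T$, and write it as a matrix in a basis ordered by valuation. Let $z$ be the first nonzero row, and let $\bar z$ be the position of its first nonzero entry. Clear the rows and columns $z,\bar z$ by subtracting a tensor of rank two, and repeat. We obtain
\[
b\xi=\sum_z c_z\,r_z\,\tr{r_{\bar z}\,\xi},\qquad r_z=t^z+\cdots\in T,\qquad c_{\bar z}=-c_z\neq0,
\]
where $z\mapsto\bar z$ is a matching on a subset of $[1,n-1]$. The term $z$ can be nonzero only if $z\ge\val\xi-(n-z-\bar z)$.

Let $Z'_f=\{z:n-z-\bar z>f\}$. Put $B^f_z=c_z$ if $n-z-\bar z=f$, and $B^f_z=0$ otherwise. If $x>0$ and $n-x\notin Z'_f$, a triangular adjustment of the higher terms makes $\xi_x$ orthogonal to all $r_z$ with $z\in Z'_f$. Then $b\xi_x$ has the stated form. For $x=0$ take $\xi_0=1$. Using these vectors for all larger values of $f$ shows that $Z'_f\subseteq Z_f(b)$. The displayed formula gives the opposite inclusion.

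For the last claim, a different coefficient would give $\val b(\xi-\xi_x)=x-f$, and so $x-f\in Z_f(b)$.
\end{proof}

\section{Periodicity}\label{s:period}

\subsection{Pitch and cuts}\label{ss:cuts}
Throughout this section $a$ and $b$ are skew operators satisfying \eqref{e:cubic}, and $a$ has reach $e\ge0$. Put $\alpha=n-e$. The \emph{leading sequence} $A$ of $a$ is defined by
\[
a(t^x+\cdots)=A_{x-e}\,t^{x-e}+\cdots .
\]
It is nonzero, supported in $(0,\alpha)$, and odd about $\alpha$. The \emph{pitch} $p$ of $a$ is the greatest common divisor of the support of $A$. Let $k$ be the least element of this support. Since $k$ and $\alpha-k$ are distinct multiples of $p$, we have
\begin{equation}\label{e:3p}
p\mid\alpha\qquad\text{and}\qquad \alpha\ge3p .
\end{equation}

A multiple $G$ of $p$ with $p<G\le\alpha/3$ is a \emph{cut} if there is a $G$-periodic sequence $\bar A$, odd about $\alpha$, such that
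\[
A_i=\bar A_i\quad\text{for all }0<i<\alpha,\text{ except possibly when $G$ divides both $i$ and }\alpha .
\]
In this case $\bar A\neq0$, and the least period of $\bar A$ is again a cut. Also $k<G$, and $p$ is the greatest common divisor of $G$ and the support of $A$ in $(0,G)$. We also call $G=\infty$ a cut, with the convention that $\infty$ divides no positive integer.

\begin{proposition}\label{p:period}
There is a cut $G$ such that, for every $f\ge e$:
\begin{enumerate}
\item[(i)] the restriction of $B^f$ to $[1,n]\setminus p\ZZ$ is $p$-periodic;
\item[(ii)] if $B^f_j\neq0$ and $p\mid j$, then $p\mid n-f$ and $G\mid j$.
\end{enumerate}
\end{proposition}

The proof is by descending induction on $f$, starting with $f=n$ and $G=\infty$. Along the way $G$ may be replaced by a divisor, or $\infty$ by any finite cut. This preserves (ii) for the larger values of $f$.

Fix $f\ge e$, and assume (i) and (ii) for all larger values. Write
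\[
B=B^f,\qquad Z=Z_f(b),\qquad \beta=n-f,\qquad \delta=f-e\ge0 .
\]
By the induction hypothesis, $Z\setminus p\ZZ$ is a union of residue classes modulo $p$ within $[1,n]$. Moreover,
\begin{equation}\label{e:Z}
\text{every }z\in Z\cap p\ZZ\text{ is divisible by $G$ and satisfies }z<\alpha-G .
\end{equation}
Indeed, the partner $\bar z$ of such a pivot is also a positive multiple of $G$, and $z+\bar z<\alpha$. Note that $B_j\neq0$ implies that neither $j$ nor $\beta-j$ is in~$Z$.

\subsection{The equations}
Let $1\le m\le n$ and $0\le i,i'<\alpha$ satisfy $i+i'=m+\delta$. Assume that none of $m$, $\alpha-i$, $\alpha-i'$ is in~$Z$. Polarize \eqref{e:cubic}, and evaluate it on the vectors $\xi_{i+e}$, $\xi_{i'+e}$, $\xi_{n-m}$ of Lemma~\ref{l:pivots}. Each of the six products has valuation at least $n$, so only leading terms contribute. Since $A$ and $B$ are odd about $\alpha$ and $\beta$, we get
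\begin{equation}\label{e:E}
B_m(A_i+A_{i'})\,=\,B_{m-i}(A_i-A_m)+B_{m-i'}(A_{i'}-A_m).
\end{equation}
We call this equation \Eq{m}{i}. The term $A_0$ always cancels from it, so $A_0$ may be given any value.

We will prove that a number is a period of a sequence by showing that it fails to be one in too few places. Let $F$ be a periodic sequence, with positions taken modulo a fixed period. An \emph{$m$-jump at $i$} means that $F_{i+m}\neq F_i$. It \emph{starts} at the value $F_i$ and \emph{ends} at the value $F_{i+m}$. If $F$ is odd about $c$, the \emph{mirror} of the position $i$ is $c-m-i$.

\begin{lemma}\label{l:jumps}
If $F$ is odd about $c$, the mirror of an $m$-jump is an $m$-jump. The sequence $F$ has no $m$-jumps in each of the following cases:
\begin{enumerate}
\item[(a)] it has at most one;
\item[(b)] it is odd about $c$, and jumps can occur only at one position and its mirror;
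\item[(c)] all its $m$-jumps end at the same value.
\end{enumerate}
\end{lemma}

\begin{proof}
The differences $F_{i+m}-F_i$ sum to zero, and they are equal at mirror positions. This gives everything but (c). For (c), each jump starts at the value where the previous jump on the same orbit of $i\mapsto i+m$ ended.
\end{proof}

\subsection{Entries outside $p\ZZ$}

\begin{lemma}\label{l:off}
The sequence $B$ is $p$-periodic on $[1,n]\setminus p\ZZ$. If $B_l\neq0$ and $p\mid l$, then $p\mid\delta$ and $k\le l+\delta$.
\end{lemma}

\begin{proof}
We treat one set $\cC=\{j:\ j\equiv c\text{ or }j\equiv-c-\delta \pmod p\}$ at a time. It is stable under $j\mapsto\beta-j$. If $Z$ meets $\cC\setminus p\ZZ$, then it contains a whole class, so $B$ vanishes on $\cC$ and there is nothing to prove.

Otherwise, replace $B$ by its restriction to $\cC$. In each equation used below, the numbers $m$, $\alpha-i$, $\alpha-i'$ lie in $\cC\cup p\ZZ$, and only entries of $B$ in $\cC$ have nonzero coefficients. So the equation is valid as long as those of the three numbers that lie in $p\ZZ$ avoid $Z$. In Steps 1--3 this always follows from~\eqref{e:Z}.

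\smallskip
\emph{Step 1: the first window.} Suppose that $\delta<k$. The equations \Eq{m}{k} for $k-\delta\le m\le k$ show that $B_m=0$ for these $m$. The equations \Eq{k}{k-j} then give $B_j=-B_{k-\delta-j}$ for $0<j<k-\delta$. Let $\wt B$ be the $k$-periodic extension of $B_1,\ldots,B_k$. It is odd about $-\delta$ and vanishes on $[-\delta,0]$. If $\delta\ge k$, put $\wt B=0$. In both cases $B_{k-\delta}=0$, so \Eq{m}{k} reads
\begin{equation}\label{e:prop}
B_m\,(A_k+A_{m+\delta-k})=B_{m-k}\,(A_k-A_m).
\end{equation}
In Steps 2 and 3 we prove that $\wt B$ is $p$-periodic. We may assume that $\wt B\neq0$. Let $Q$ be its least period.

\smallskip
\emph{Step 2: below $G$.} We show by induction on $m<\min(G,\alpha)$ that
\begin{enumerate}
\item[(a)] if $A_m\neq0$, then $Q\mid m$;
\item[(b)] if $Q\nmid m+\delta$, then $B_m=\wt B_m$.
\end{enumerate}
This is clear for $m\le k$. Let $m>k$ and $A_m\neq0$. Take $0<j<k-\delta$ with $\wt B_j\neq0$ and $Q\nmid m-j$. Then $A_{m-j}=A_{j+\delta}=0$, and \Eq{m}{m-j} gives
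\[
\wt B_j=-B_{m-j-\delta}=-\wt B_{m-j-\delta}=\wt B_{j-m}.
\]
So an $m$-jump of $\wt B$ that ends at a nonzero value is at $0$ modulo $Q$. A jump that starts at a nonzero value is the mirror of such a jump. Lemma~\ref{l:jumps}(b) gives (a).

For (b) use \eqref{e:prop}. There $A_{m+\delta-k}=0$ and $B_{m-k}=\wt B_m$ by induction, and $A_m\wt B_m=0$ by~(a).

If $G=\infty$, then (a) shows that $Q\mid p$. Otherwise it remains to show that $Q\mid G$.

\smallskip
\emph{Step 3: across $G$.} If $\bar A_0\neq0$, put $(y,y')=(G,k)$. If $\bar A_0=0$, the support of $A$ has a second element $k'<G$, and we put $(y,y')=(G+k,k')$. In both cases $A_y$ and $A_{y'}$ are nonzero, $y\not\equiv\alpha\pmod G$, and $y-G+Q\le y'<G$. Both $y-G$ and $y'$ are multiples of~$Q$.

Let $0<j<Q$ with $\wt B_j\neq0$, so that $j+\delta<Q$. Put $m=y+j$. Then $G\nmid m$ and $A_m=A_{j+\delta}=0$, so \Eq{m}{y} gives $B_m=B_j$. Next, $0<m-y'\le m+\delta-y'<G$. If $Q\nmid G+j+\delta$, then \Eq{m}{y'} and Step~2 give $B_m=B_{m-y'}=\wt B_{j+G}$. So a $G$-jump of $\wt B$ that starts at a nonzero value is at $-G-\delta$. As before, Lemma~\ref{l:jumps}(b) gives $Q\mid G$.

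\smallskip
\emph{Step 4: conclusion.} Suppose that $\cC$ is disjoint from $p\ZZ$. Then \eqref{e:prop} gives $B_m=B_{m-k}$ for $\max(1,k-\delta)\le m\le n$, both sides being zero when $m+\delta-k\ge\alpha$. Hence $B=\wt B$ on $[1,n]$.

Suppose that $\cC\supseteq p\ZZ$. Then $\wt B=0$, because it is $p$-periodic and vanishes at $0$ and at $-\delta$. If $p\nmid\delta$, then \eqref{e:prop} shows by induction that $B_m=0$ for all $m\in p\ZZ$, the case $m\in Z$ being trivial. By oddness, $B$ vanishes on all of $\cC$. If $p\mid\delta$, then $B_l\neq0$ requires $\delta\ge k$ or $l>k$.
\end{proof}

\subsection{Entries in $p\ZZ$}
Repeated use of the next lemma, together with Lemma~\ref{l:off}, completes the induction step and proves Proposition~\ref{p:period}.

\begin{lemma}\label{l:on}
Suppose that $B_l\neq0$ for some $l$ divisible by $p$ but not by $G$. Then there is a finite cut $Q<G$, which divides $G$ when $G$ is finite.
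\end{lemma}

\begin{proof}
By Lemma~\ref{l:off} we have $p\mid\delta$. We use only indices in $p\ZZ$, so we divide them all by $p$ and assume that $p=1$. Take $l$ to be minimal.

If $G$ is finite, we may assume that it is the least period of $\bar A$, since otherwise we are done. Let $\alpha_0\in[0,G)$ be the residue of $\alpha$. Call $i\in[0,\alpha)$ \emph{regular} if $i<G$ or $i\not\equiv\alpha\pmod G$. Suppose that $m<\alpha$, that $G\nmid m$, and that $i$ and $i'$ are regular. By \eqref{e:Z}, the equation \Eq{m}{i} then holds with $\bar A$ in place of~$A$. When $G\nmid\alpha$, the same is true if we allow an index $j+\delta$ with $B_j\neq0$, since then $\alpha-j-\delta\notin Z$. The entries of $B$ at multiples of $G$ have coefficient zero in all these equations, so \emph{we replace them by zero}.

\smallskip
\emph{Step 1: we have $l+\delta<G$.} Suppose not. The equations \Eq{l}{i} with $0<i<l+\delta$ give $\bar A_i=\bar A_{i-d}$, where $d=l+\delta-\alpha$, whenever $i$ and $i'$ are regular. If $l+\delta=G$, this leaves one possible $d$-jump. If $l+\delta>G$, it leaves the mirror positions $\alpha-d$ and $0$. By Lemma~\ref{l:jumps}, $G\mid d$. Since $l+\delta<\alpha$, it follows that $l+\delta+G\le\alpha$.

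Suppose that $m$ is the least element of $(l,l+G)$ with $B_m\neq0$. The right-hand side of \Eq{m}{i}, for $i,i'>0$, involves $B_l$ only when $i$ or $i'$ equals $l+\delta\equiv\alpha$. So the same argument gives $G\mid m+\delta-\alpha$, which is impossible. Thus $B$ vanishes on $(l,l+G)$.

Now take $m\in(l,l+G)$ with $G\nmid m$. The equation \Eq{m}{m-l} is valid, $A_{l+\delta}$ has coefficient zero in it, and it gives $\bar A_{m-l}=\bar A_m$. So $l$-jumps of $\bar A$ can occur only at $0$ and $-l$. If $G\mid\alpha$, these are mirror positions. If $G\nmid\alpha$, then \Eq{l}{0} gives $\bar A_l=-\bar A_{l+\delta}=\bar A_0$, which leaves one position. In both cases $G\mid l$, a contradiction.

\smallskip
\emph{Step 2: the Euclidean algorithm below $G$.} Put $v=A_l$. The equations \Eq{l}{i} give
\begin{equation}\label{e:refl}
A_{l+\delta}=-v,\qquad A_{l+\delta-i}=-A_i\quad(0<i<l+\delta).
\end{equation}
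Let $\wt A$ be the $l$-periodic extension of $A_1,\ldots,A_l$, and let $Q$ be its least period. Call $m$ \emph{exceptional} if $m\ge2l+\delta$ and $m\equiv\delta\pmod Q$. We show by induction on $m<\min(G,\alpha)$ that
\begin{enumerate}
\item[(a)] if $B_m\neq0$, then $Q\mid m$;
\item[(b)] if $m$ is not exceptional, then $A_m=\wt A_m$.
\end{enumerate}
This is clear for $m\le l$. Once (b) is known up to $l+\delta$, equation \eqref{e:refl} shows that $\wt A$ is odd about~$\delta$.

Let $m>l$ and $B_m\neq0$. For $0<j<l$, equation \Eq{m}{m-j} and \eqref{e:refl} give $\wt A_{m-j}=\wt A_{-j}$, unless $m-j\equiv\delta\pmod Q$ and $m>l+\delta$. So $m$-jumps of $\wt A$ can occur only at $0$ and $\delta-m$, and the second position is possible only when $\wt A$ is already known to be odd about $\delta$. Lemma~\ref{l:jumps} gives (a).

For (b), equation \Eq{m}{m-l} reads
\begin{equation}\label{e:step}
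B_m(A_{m-l}-v)=B_l(A_{m-l}-A_m)-B_{m-l-\delta}(v+A_m).
\end{equation}
If $m$ is not exceptional, then $B_{m-l-\delta}=0$ and $A_{m-l}=\wt A_m$. The left-hand side vanishes by (a), and (b) follows.

By Lemma~\ref{l:off} we have $k\le l+\delta$, so $\wt A\neq0$. As $\wt A$ is odd about $\delta$, we get $Q>1$.

Suppose that $G=\infty$. Then $l$ and $\beta-l$ are distinct multiples of $Q$. Hence $\alpha\ge\beta\ge3Q$ and $\alpha\equiv\delta\pmod Q$. If $Q\nmid\alpha$, the symmetry $i\mapsto\alpha-i$ extends (b) to the exceptional indices. So $Q$ is a cut, and we are done. From now on $G$ is finite.

\smallskip
\emph{Step 3: if $0<q<l$ and $B_{G+q}\neq0$, then $Q\mid q$.} Put $C_m=B_{G+m}-B_m$, so that $C_q=B_{G+q}$ for $0<q<l$. Let $0\le j<l$ and $j\le m<2G$, with $G\nmid m$. Subtracting \Eq{m}{m-j} from \Eq{G+m}{m-j} gives
\[
C_m\,(\bar A_{m-j}+\bar A_{j+\delta})=C_j\,(\bar A_{m-j}-\bar A_m).
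\]
We call this equation \Sq{m}{j}. It is valid if $m-j$ and $G+j+\delta$ are regular. When $G\nmid\alpha$, the second condition can be replaced by $C_j\neq0$.

Suppose first that $\alpha_0\le\delta$. Then \Sq{m}{j} is valid whenever $0<j<l$ and $j\le m\le l$. Let $0<q<l$ with $C_q\neq0$. Equations \Sq{q}{q}, \eqref{e:refl} and \Sq{l}{q} give
\[
A_q=-A_{q+\delta}=A_{l-q}=v .
\]
We prove that $Q\mid q$ by induction on such $q$. For $0<j<q$, the right-hand side of \Sq{q}{j} vanishes by induction, so $\wt A_{q-j}=\wt A_{-j}$. For $q<m\le l$, equation \Sq{m}{q} shows that $A_{m-q}\neq A_m$ forces $C_m\neq0$, and so $A_m=v$. Thus all $q$-jumps of $\wt A$ end at the value $v$, and Lemma~\ref{l:jumps}(c) applies.

Suppose now that $\alpha_0>\delta$, so that $G\nmid\alpha$. Assume that $C_q\neq0$ for some $0<q<l$. We derive a contradiction. Put $w=-\bar A_\delta$. By \Sq{m}{0}, we have $\bar A_m=w$ whenever $C_m\neq0$, $0<m<2G$ and $m\notin\{G,G+\alpha_0\}$. In particular $\bar A_q=w$, and $\bar A_{q+\delta}=-w$ by \Sq{q}{q}. By \Sq{m}{q} for $q<m<q+G$, every $q$-jump of $\bar A$ ends at the value $w$, except possibly those at $-q$ and $\alpha_0-q$. The last position is the mirror of $0$. So if $\bar A_0=w$, all $q$-jumps end at $w$. Then $q$ is a period of $\bar A$, contrary to the minimality of~$G$.

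It remains to check that $\bar A_0=w$. Equation \Eq{G+q}{G} reads
\[
B_{G+q}\,(\bar A_0-w)=-2w\,B_{G-\delta}.
\]
Suppose that the right-hand side is nonzero. Then $\delta>0$ and $w=v\neq0$ by \eqref{e:refl}. Hence $Q\nmid\delta$, and $A$ equals $v$ at all multiples of $Q$ in $(0,G)$. Also $Q\mid G-\delta$. Therefore the right-hand side of \Eq{G-\delta}{i} vanishes for $0<i<G$, and $A_i=-A_{G-i}$. Since $\bar A$ sums to zero over a period, we get $\bar A_0=0$. But \Eq{G-\delta}{0} gives $\bar A_0=-v$, a contradiction.

\smallskip
\emph{Step 4: we have $Q\mid G$.} Let $0<q<l$, and suppose that $Q$ divides neither $q$ nor $G+q-\delta$. Put $m=G+q$. By Steps 2 and 3, equation \eqref{e:step} gives $\wt A_{G+q}=A_{m-l}=A_m=\wt A_q$. So $G$-jumps of $\wt A$ can occur only at the mirror positions $0$ and $\delta-G$. Hence $Q\mid G$, and $Q\le l<G$. It follows that
\begin{equation}\label{e:agree}
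\bar A_m=\wt A_m\qquad\text{whenever }\ G\nmid m\ \text{ and }\ m\not\equiv\delta\pmod Q .
\end{equation}

\smallskip
\emph{Step 5: we have $\alpha\equiv\delta\pmod Q$.} Put $d=\alpha-\delta$, and suppose that $Q\nmid d$. For $1\le i\le l$, equation \eqref{e:agree} gives $\wt A_i=-\bar A_{\alpha-i}=\wt A_{i-d}$, unless $i-d$ is $0$ or $\delta$ modulo $Q$. By Lemma~\ref{l:jumps}, the positions $0$ and $\delta$ are distinct $d$-jumps, and each is its own mirror. Thus $\alpha\equiv2\delta\equiv0\not\equiv\delta\pmod Q$ and $v\neq0$.

Now $\bar A$ equals $v$ on $Q\ZZ\setminus G\ZZ$ and is odd about $\alpha$. So $i\mapsto\alpha-i$ maps $Q\ZZ\setminus G\ZZ$ into $G\ZZ$. This forces $G=2Q$ and $\alpha_0=Q$. By Step~1, $l=Q$ and $\delta=Q/2$. But then $\bar A_\delta=-\bar A_{\alpha_0-\delta}=-\bar A_\delta$, whereas $\bar A_\delta=-v\ne0$.

\smallskip
\emph{Step 6: $Q$ is a cut.} If $Q\mid\alpha$, this is \eqref{e:agree}. Let $Q\nmid\alpha$. Both $\bar A$ and $\wt A$ are odd about $\alpha$, so \eqref{e:agree} shows that they agree outside the classes $0$ and $\alpha_0$ modulo $G$. In particular $A_m=-v$ for $m=\alpha_0+l$. For this $m$ we have $B_m=0$ by Steps 2 and 3, and \eqref{e:step} gives $\bar A_{\alpha_0}=-v$. Then $\bar A_0=v$, and $\bar A=\wt A$.
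\end{proof}

\section{Main results}\label{s:main}

We return to the class $\cX$ of \S\ref{ss:cubic}. For distinct $D,E\in\cX$, let $e(D,E)$ and $p(D,E)$ be the reach and the pitch of $d_D-d_E$. By Lemma~\ref{l:distinct} and Proposition~\ref{p:cubic}, Section~\ref{s:period} applies to $a=d_D-d_E$ and $b=d_D+d_E$. We fix a cut as in Proposition~\ref{p:period} for each pair.

\subsection{Proof of Theorem~\ref{t:chain}}
To compare different pairs containing $D$, we express Proposition~\ref{p:period} in terms of the single operator $d_D$. Let $P^f$ be the sequences that Lemma~\ref{l:pivots} attaches to~$d_D$.

\begin{lemma}\label{l:dD}
Let $e$, $p$ and $G$ be the reach, pitch and cut of a pair $(D,E)$, and let $f\ge e$.
\begin{enumerate}
\item[(i)] The restriction of $P^f$ to $[1,n]\setminus p\ZZ$ is $p$-periodic.
\item[(ii)] If $P^f_j\neq0$ and $p\mid j$, then $p\mid n-f$. If in addition $f>e$, then $G\mid j$.
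\item[(iii)] The pivots of $d_D$ of reach at least $e$ that are divisible by $p$ have greatest common divisor~$p$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $b=2d_D-a$, where $a$ has reach $e$. Hence $Z_f(b)=Z_f(d_D)$ for $f\ge e$; call this set $Z_f$. By Lemma~\ref{l:pivots} we have $2P^f=B^f$ for $f>e$. We also have $2P^e_j=A_j+B^e_j$, unless $j$ or $\alpha-j$ is in $Z_e$, in which case $P^e_j=B^e_j=0$. Now (i) and (ii) follow from Proposition~\ref{p:period}.

It also follows that $j$ is a pivot of $d_D$ of reach $e$ whenever $A_j\neq0$, $G\nmid j$ and $\alpha-j\notin Z_e$. This proves (iii) for $G=\infty$. Let $G$ be finite. By \eqref{e:Z}, the support of $A$ in $(0,G)$ consists of pivots. In particular $k$ and $\alpha-k$ are pivots. Either $k+G$ is a pivot too, or $\alpha-k-G\in Z_e$. In both cases the greatest common divisor in (iii) divides $G$, and therefore equals~$p$.
\end{proof}

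\begin{lemma}\label{l:compare}
Let $D,E,F\in\cX$ be distinct. Let $e,p$ be the reach and pitch of $(D,E)$, and let $e',p'$ be those of $(D,F)$.
\begin{enumerate}
\item[(a)] One of $p,p'$ divides the other.
\item[(b)] If $p'=p$, then $e'=e$.
\item[(c)] If $p'=2p$, then $e'\ge e+p$.
\item[(d)] If $p'=p$, then $p(E,F)\neq p$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose not, and assume that $e\ge e'$. By Lemma~\ref{l:dD} there is a pivot $j\in p\ZZ\setminus p'\ZZ$ of some reach $f\ge e$, and $p\mid n-f$. The sequence $P=P^f$ on $[1,n]$ is $p$-periodic outside $p\ZZ$, and $p'$-periodic outside $p'\ZZ$.

Let $q<q'$ be the numbers $p,p'$ in increasing order, and let $h=\gcd(p,p')<q$. Recall that $q'\le n/3$. For $x\in h\ZZ\cap(0,q)$ we have $P_x=P_{x+q'}$. Since $q'$ generates $h\ZZ/q\ZZ$, the sequence $P$ is equal to a constant $c$ on $h\ZZ\setminus q\ZZ$. Shifting by $\pm q'$ shows that it equals $c$ on $q\ZZ\setminus q'\ZZ$ as well. So $c=P_j\neq0$. But neither $h$ nor $n-f-h$ is divisible by $p$, and $P$ takes opposite values there. This is a contradiction.

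(b) If $e>e'$, then Lemma~\ref{l:dD}(ii) for $(D,F)$ contradicts Lemma~\ref{l:dD}(iii) for $(D,E)$. The case $e'>e$ is symmetric.

(c) By \eqref{e:3p} we have $e\equiv e'\pmod p$, so it is enough to exclude $e\ge e'$. In that case there is a pivot $j$ of reach $f\ge e\ge e'$ which is an odd multiple of $p$. Its partner $n-f-j$ is a multiple of $p$. The partner is not a multiple of $2p$, since Lemma~\ref{l:dD}(ii) would then give $2p\mid j$. By Lemma~\ref{l:dD}(i), $P^f$ takes the same value at $j$ and at $n-f-j$. This contradicts oddness.

(d) Suppose that all three pitches equal $p$. By (b), all three reaches equal $e$. Let $k$ be the least index at which one of the three leading sequences is nonzero. It is a multiple of $p$, and it is smaller than all three cuts. By \eqref{e:Z}, neither $k$ nor $\alpha-k$ is in $Z_e(d_D)$. Choose $\xi=t^{k+e}+\cdots$ with $\val d_D\xi\ge k$, and let $x_D,x_E,x_F$ be the coefficients of $t^k$ in $d_D\xi$, $d_E\xi$, $d_F\xi$. The three operators $d_D+d_E$, $d_D+d_F$, $d_E+d_F$ have the same set $Z_e$ as $d_D$. So Proposition~\ref{p:period}(ii) and Lemma~\ref{l:pivots} give
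\[
x_D+x_E=x_D+x_F=x_E+x_F=0 .
\]
Hence all three numbers vanish. But one of their differences is nonzero by the choice of~$k$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:chain}]
Part (1) is Lemma~\ref{l:compare}(a).

For (2), we prove the inequality for every nonempty subset $\mathcal Y\subseteq\cX$, with $\cP(D)$ computed inside $\mathcal Y$, by induction on $|\mathcal Y|$. It is trivial for a single shape. Otherwise let $e$ be the largest reach of a pair in $\mathcal Y$, and let $p$ be the least pitch of a pair of reach $e$. Call a pair \emph{extreme} if it has reach $e$ and pitch~$p$.

Suppose that $(D,E)$ and $(D,F)$ are not extreme. Each of them has reach less than $e$, or has reach $e$ and pitch greater than $p$. By Lemma~\ref{l:compare}(a), the leading sequences of those of reach $e$ are supported on $p'\ZZ$ for a single $p'>p$. Taking the difference shows that $(E,F)$ is not extreme. So being equal or forming a non-extreme pair is an equivalence relation on $\mathcal Y$. It has exactly two classes, by Lemma~\ref{l:compare}(d). Every shape belongs to an extreme pair, so by Lemma~\ref{l:compare}(b) the pitch $p$ does not occur inside either class. By induction, each class contributes at most $1/2$ to the sum.

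For (3), suppose first that some ratio $p_{i+1}/p_i$ is at least $3$. Then \eqref{e:3p} gives $n\ge3p_\kappa\ge9\cdot2^{\kappa-2}p_1>2^{\kappa+1}p_1$. Otherwise all ratios equal $2$. By Lemma~\ref{l:compare}(c), a pair of pitch $p_\kappa$ containing $D$ has reach at least $p_1+\dots+p_{\kappa-1}=p_\kappa-p_1$. Then \eqref{e:3p} gives $n\ge4p_\kappa-p_1=p_1(2^{\kappa+1}-1)$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:converse}}
We need one more identity. This is where we use that $g$ is generic.

\begin{lemma}\label{l:tangent}
Let $D,F\in\cX$ and $a=\pi_D-\pi_F$. For all $\theta,\theta'\in T\cap\ker a$ and $r\in\CC+aT$, we have
\[
\tr{\,r\,\theta'\cdot\pi_D\theta\,}=\tr{\,r\,\theta\cdot\pi_{D^*}\theta'\,}.
\]
\end{lemma}

\begin{proof}
For $r=1$ this is Lemma~\ref{l:proj}. Let $r=-a\xi$ and $u=\psi_D/\psi_F=\psi_{F^*}/\psi_{D^*}$, so that $r=\dot u/u$ in the direction $\xi$. The element $z=\psi_D\cdot\pi_D\theta$ lies in $V_D\cap uV_F$. These spaces have constant dimension near $g$, so $z$ extends to a local section. Differentiating it gives $\dot z\in V_D$ and $\dot z-rz\in uV_F$.

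Since $a=\pi_{F^*}-\pi_{D^*}$, the element $z^*=g\psi_{D^*}\cdot(\theta'-\pi_{D^*}\theta')$ satisfies $z^*\in V_D^\perp$ and $uz^*\in V_F^\perp$. Therefore $[t^n]\,rzz^*=0$, that is,
\[
\tr{r\,\theta'\cdot\pi_D\theta}=\tr{r\cdot\pi_D\theta\cdot\pi_{D^*}\theta'} .
\]
Replace $(D,F,\theta,\theta')$ by $(D^*,F^*,\theta',\theta)$. The right-hand side does not change, and the lemma follows.
\end{proof}

\begin{proposition}\label{p:stair}
If $\cP(D)$ contains both $1$ and $2$, then $D$ or $D^*$ is a skew staircase.
\end{proposition}

\begin{proof}
Let $(D,E)$ have pitch $1$, reach $e$, cut $G$ and leading sequence $A$. By Lemmas \ref{l:compare}(c) and \ref{l:dD}(iii), some pivots of $d_D$ of reach greater than $e$ have greatest common divisor $2$. All pivots of reach greater than $e$ are divisible by $G$, so $G=2$. Hence $\alpha$ is odd, and $A_i=2c\,(-1)^i$ for $0<i<\alpha$, where $c\neq0$.

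We claim that $e=0$. Let $f>e$ be the reach of $b=d_D+d_E$, so that $Z_f(b)=\varnothing$. The sequence $B=B^f$ is supported on even numbers, and $\beta$ is even. Let $B_l\neq0$. If $e>0$, then \Eq{\alpha+1}{\alpha+1-l} is valid. It reads $0=B_lA_{\alpha+1-l}$, which is false. So $e=0$ and $n$ is odd.

The skew operator $\tau=\pi_D-\pi_E$ is therefore triangular, with diagonal entries $c\,(-1)^x$. Let $T=T_0\oplus T_1$ be the decomposition into its generalized eigenspaces for $c$ and $-c$. The valuations occurring in $T_0$ are the even numbers in $[2,n-1]$, and those occurring in $T_1$ are odd. Any operator that anticommutes with $\tau$ maps $T_0$ to~$T_1$.

\smallskip
\emph{Step 1: the operator $a=\pi_D-\pi_{E^*}=d_D-\tau$ vanishes on $T_0$.} By Proposition~\ref{p:cubic}, the pair $a,\tau$ satisfies \eqref{e:cubic}. In particular $\tr{a\xi\cdot\tau\xi}=0$, so $a$ and $\tau$ anticommute. Suppose that $aT_0\neq0$. Let $\gamma$ be the least value of $\val a\theta-\val\theta$ on $T_0$; it is odd. For $\theta=t^x+\cdots\in T_0$, write $a\theta=S(x)\,t^{x+\gamma}+\cdots$.

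If $0<x+\gamma<n$, then skewness gives $S(x)=-S(n-\gamma-x)$. Evaluate the polarization of \eqref{e:cubic} on elements of $T_0$ with valuations $2$, $x$ and $n-\gamma-x-2$. This gives $S(x+2)=S(x)+S(2)$ whenever $x+2<n$ and $0<x+2+\gamma<n$. If $x+2+\gamma<0$, all three terms are zero. Hence $S(x)=xS(2)/2$ whenever $x+\gamma<n$. Skewness now forces $S=0$, a contradiction.

\smallskip
\emph{Step 2: the operator $\sigma=\pi_D+\pi_E-1$ raises valuations on $T_0$.} Since $\pi_D$ and $\pi_E$ are projections, $\sigma$ anticommutes with $\tau$. We have $a=\pi_D-\pi_{E^*}=\pi_E-\pi_{D^*}$. So $\ker a$ is invariant under $\pi_D$ and $\pi_E$, and $\pi_E=\pi_{D^*}$ on it. By Step~1 and Lemma~\ref{l:tangent}, for all $\theta,\theta'\in T_0$ we have
\begin{equation}\label{e:sigma}
\tr{r\,\theta'\cdot\sigma\theta}=\tr{r\,\theta\cdot\sigma\theta'}\quad(r\in\CC+aT),\qquad\quad \tr{r\cdot\sigma\theta}=0\quad(r\in aT).
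\end{equation}

Suppose that the claim fails. Let $d$ be the largest value of $\val\theta-\val\sigma\theta$ on $T_0$; it is odd and positive. Write $\sigma(t^x+\cdots)=U(x)\,t^{x-d}+\cdots$ on $T_0$, and put $U(0)=0$. Note that $U(x)=0$ for $x<d$. Let $Y=Z_0(d_D)$. Every $y\in Y$ is the valuation of an element of $aT$, because $\tau$ has reach $0$. So \eqref{e:sigma} gives $U(x)=U(x')$ for all even $x,x'\in[0,n-1]$ with $n+d-x-x'\in Y\cup\{0\}$. Combining two of these reflections shows that every $y\in Y$ is a period of $U$ on $\{0,2,\ldots,n-1\}$.

The set $Y$ has greatest common divisor $2$, and it splits into pairs of distinct numbers with sum less than $n$. By the theorem of Fine and Wilf~\cite{FW}, a word with periods $q,q'$ and length at least $q+q'$ has period $\gcd(q,q')$. Apply this first to each pair, and then repeatedly to the resulting periods, which are less than $n/3$. We find that $U$ is constant. So $U=U(0)=0$, a contradiction.

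\smallskip
\emph{Step 3: conclusion.} For $\theta=t^x+\cdots\in T_0$, we now have
\[
\pi_D\theta=\tfrac{1+c}{2}\,t^x+\cdots,\qquad \pi_{D^*}\theta=\pi_E\theta=\tfrac{1-c}{2}\,t^x+\cdots .
\]
Suppose that $c\neq1$. Then $\theta-\pi_D\theta$ and $\pi_{D^*}\theta$ have valuation $x$. So $x\in L(D)$ and $x\in M(D^*)$, and the latter means that $n-x\notin L(D)$. Hence $L(D)=\{0,2,\ldots,n-1\}$, and $D$ is a skew staircase. If $c=1$, the same argument applies to~$D^*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:converse}]
By Theorem~\ref{t:chain}(2), some $D$ in the class has $2^{\kappa}>n/3+1$, where $\kappa=|\cP(D)|$. We show that for every such $D$, either $D$ or $D^*$ is a skew staircase. Let $p_1<\dots<p_\kappa$ be the elements of $\cP(D)$. Clearly $\kappa\neq0$, and $\kappa\neq1$ because a pitch exists only when $n\ge3$. If $p_2\ge3$, then Theorem~\ref{t:chain}(3) for $p_2,\ldots,p_\kappa$ gives $n\ge3(2^\kappa-1)$, a contradiction. So $p_1=1$ and $p_2=2$, and Proposition~\ref{p:stair} applies.
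\end{proof}

\subsection{Proof of Theorem~\ref{t:main}}\label{ss:equality}
For a shape $D$ with $n$ diagonals, define its \emph{double} $\wh D$, with $2n+1$ diagonals, by
\[
M(\wh D)=2M(D)\,\cup\,\bigl(2L(D)+1\bigr),\qquad L(\wh D)=\{0,2,\ldots,2n\}.
\]
Condition \eqref{e:conn} for $\wh D$ at $2x+1$ is the condition for $D$ at $x$, and the conditions at even positions follow. So doubling is a bijection from shapes with $n$ diagonals onto skew staircases with $2n+1$ diagonals. The rotation of $\wh D$ is not a skew staircase, since its set $M$ consists of even numbers, while $1\in M(\wh E)$ for every $E$.

The first implication in the next lemma is a special case of the constructions in \cite{RSW,MW}.

\begin{lemma}\label{l:double}
If $D\sim E$, then $\wh D\sim\wh E$, and conversely.
\end{lemma}

\begin{proof}
Write $g=g_0(y)+t\,g_1(y)$ with $y=t^2$, and let $g_1/g_0=\sum_{i\ge0}\wt h_i\,y^i$. Regard $V_D$ and $W_D$ as subspaces of $\CC[y]/(y^{n+1})$. Up to sign, $s_{\wh D}$ is the determinant of the map
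\[
V_D\oplus W_D\to\CC[y]/(y^{n+1}),\qquad (z,z')\mapsto g_1z+g_0z' .
\]
Dividing by $g_0$ does not change the determinant. Since $\wt h_0=h_1$, we get
\[
s_{\wh D}=\pm\,h_1^{\,r}\cdot s_D\bigl(\wt h_1/h_1,\ldots,\wt h_n/h_1\bigr),
\]
where $r$ is the number of rows of $D$. Equivalent shapes have the same row lengths \cite[Prop.~6.2]{RSW}, and signs are fixed by Schur positivity. This proves the first implication. For the converse set $h_1=1$. Then $\wt h_i-h_{2i+1}$ is a polynomial in $h_2,\ldots,h_{2i}$, so $\wt h_1,\ldots,\wt h_n$ are algebraically independent.
\end{proof}

If $\wh D=\delta_k/\mu$, then the double of $D^*$ is $\delta_k/\mu'$. So for connected shapes, Theorem~\ref{t:stem} is the double of the rotation symmetry. Let $\cS_1$ consist of the single box, and let $\cS_{m+1}$ consist of the doubles of the shapes in $\cS_m$ together with the rotations of these doubles. By Lemma~\ref{l:double}, $\cS_m$ consists of $2^{m-1}$ equivalent shapes with $2^m-1$ diagonals.

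\begin{proof}[Proof of Theorem~\ref{t:main}]
By Theorem~\ref{t:chain}(3), every $D\in\cX$ satisfies $2^{|\cP(D)|}\le(n+1)/2$. Theorem~\ref{t:chain}(2) then gives $|\cX|\le(n+1)/2$. In particular, $\cS_m$ is a whole class and attains the bound.

Suppose that $|\cX|=(n+1)/2$. Then $2^{|\cP(D)|}=(n+1)/2$ for every $D\in\cX$, so $n=2^m-1$. We prove that $\cX=\cS_m$ by induction on $m$. The cases $m\le2$ are clear by inspection. For $m\ge3$ we have $(n+1)/2>n/3+1$. By the proof of Theorem~\ref{t:converse}, for every $D\in\cX$ one of $D,D^*$ is a skew staircase. So exactly half of the shapes in $\cX$ are doubles, and the others are their rotations. By Lemma~\ref{l:double}, they are the doubles of $2^{m-2}$ equivalent shapes with $2^{m-1}-1$ diagonals. By induction, these shapes form $\cS_{m-1}$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:LR}]
For $\mu\subseteq\delta_{k-2}$, the shapes $\delta_k/\mu$ are the connected skew staircases with $2k-3$ diagonals. Their rotations are not skew staircases, so they make up at most half of any class. They make up exactly half of $\cS_m$ for $m\ge2$. Now apply Theorem~\ref{t:main}.
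\end{proof}

\section{Final remarks}\label{s:final}

\subsection{}\label{ss:conj}
In the conjecture of McNamara and van Willigenburg~\cite{MW}, a shape is built in stages by repeating smaller shapes, and each stage can be rotated independently. The pitches $p(D,E)$ play the role of the periods of these repetitions, and the two classes in the proof of Theorem~\ref{t:chain}(2) play the role of the two orientations of one stage.

The conjecture itself remains open, and so does its consequence that the size of every class is a power of two. Proposition~\ref{p:period} gives periodicity of the leading terms of $d_D$. What is missing is the passage from this to periodicity of the sets $M(D)$ and $L(D)$. Proposition~\ref{p:stair} makes this passage for period two.

\subsection{}
The strict inequality in Theorem~\ref{t:converse} cannot be relaxed. The ribbons with row lengths $(1,2,1,3,2)$ and $(1,3,2,1,2)$ and their rotations form a class with $n=9$ and $4=n/3+1$ elements~\cite{BTW}. None of them is a skew staircase.

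\subsection{}
Several ingredients have classical antecedents. The polynomial $\psi_D$ is the denominator of a Pad\'e approximant with prescribed supports. After taking logarithms, $\Theta$ is a translation hypersurface in several ways, and comparing these through the tangent hyperplane is in the spirit of the Lie--Wirtinger theorem; see~\cite{Lit}. The use of a Euclidean algorithm to extract a period follows the treatment of ribbons in~\cite{BTW}.

If $R$ is replaced by a product of fields, our problem becomes that of comparing matrices with equal principal minors. That problem was solved by Chatterjee, Ghosh, Gurjar and Raj~\cite{CGGR}, extending a theorem of Loewy~\cite{Loe}. Their cut-transposes are the analogue of rotating one factor.

\subsection{}
The lowest degree part of a skew stable Grothendieck polynomial is the skew Schur function. So the upper bound in Theorem~\ref{t:main} also holds in $K$-theory, where Theorem~\ref{t:stem} remains true; see~\cite{HMPSW}. It would be interesting to find the sharp bound in that setting, and also for skew Schur $P$-functions.

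\end{document}
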